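\documentclass[a4paper]{article}
\usepackage{a4wide}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Def}{Definition}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Rmk}[Def]{Remark}
\newtheorem{Lemma}[Def]{Lemma}
\newtheorem{Corollary}[Def]{Corollary}
\newtheorem{Not}[Def]{Notation}
\newtheorem{Ass}[Def]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\EY}{\mathbb{E}_Y}
\newcommand{\Cov}{\mathrm{Cov}_Y}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pn}[2]{\left\|#1\right\|_{[0,#2]}}

\title{A short proof of well posedness for the mean field\\ Ensemble Kalman--Bucy Filter with correlated noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\textbf{Abstract.} The mean field Ensemble Kalman--Bucy filter (EnKBF) is a McKean--Vlasov equation driven by the observations. Its coefficients contain the conditional covariance matrix of the solution and, for correlated noise, also the inverse of that matrix. Ertel and Stannat proved that the equation is well posed for Lipschitz signals and linear observations. We give a short, self-contained proof of their theorem. Inserting the evolution equation of the covariance into the observation integral turns the filter into a Volterra equation, in which the observations enter only through two continuous paths. After one cutoff, this equation is solved by ordinary Picard iteration on the whole time interval. The coefficients need not be differentiable in time, and the nondegeneracy condition can be weakened.

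\tableofcontents

\section{Introduction}

A filter estimates the current state of a hidden process from the data collected so far. Ensemble Kalman methods, which go back to \cite{Evensen}, do this by simulating copies of the process and correcting each copy with a gain computed from the sample covariance. For large ensembles one is led to a single equation in which the covariance of the solution takes the place of the sample covariance. See \cite{BishopDelMoral,CalvelloReichStuart} for surveys.

We fix $T>0$ and consider a signal $X$ in $\R^{d_x}$ and observations $Y$ in $\R^{d_y}$ with
\begin{align*}
\dd X_t&=B_t(X_t)\dd t+C_t(X_t)\dd W_t+\tilde C_t\dd V_t,\\
\dd Y_t&=H_tX_t\dd t+\Gamma_t\dd V_t,\qquad Y_0=0 .
\end{align*}
The Brownian motions $W,V$ and the square integrable initial state $X_0$ are independent. We write $R_t:=\Gamma_t\Gamma_t^\T$ and use $|\cdot|$ for the Euclidean and Frobenius norms.

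\begin{Ass}\label{ass:standard}
All coefficients are Borel measurable. The maps $B_t$ and $C_t$ are Lipschitz with a constant $L$ independent of $t$, and $R_t$ is invertible. The quantities $B_t(0)$, $C_t(x)$, $\tilde C_t$, $H_t$, $\Gamma_t$ and $R_t^{-1}$ are bounded uniformly in $t$ and $x$.
\end{Ass}

We speak of the uncorrelated case if $\tilde C$ vanishes identically, and of the correlated case otherwise. Let $\bar W,\bar V$ be copies of $W,V$ and let $\bar X_0$ be square integrable with covariance matrix $\bar P_0$, where $\bar W,\bar V,\bar X_0,Y$ are independent. The mean field EnKBF of \cite{ErtelStannat} is
\begin{align}\label{eq:mf}
\begin{split}
\dd\bar X_t&=B_t(\bar X_t)\dd t+C_t(\bar X_t)\dd\bar W_t+\tilde C_t\dd\bar V_t\\
&\quad+\left(\bar P_tH_t^\T+\tilde C_t\Gamma_t^\T\right)R_t^{-1}
\left(\dd Y_t-\frac{H_t(\bar X_t+\bar m_t)}{2}\dd t-\Gamma_t\tilde C_t^\T\bar P_t^{-1}\frac{\bar X_t-\bar m_t}{2}\dd t\right),
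\end{split}
\end{align}
where $\bar m_t$ and $\bar P_t$ are the mean and covariance matrix of $\bar X_t$ given $Y$. In the uncorrelated case the term containing $\bar P_t^{-1}$ is absent, and $\bar P_0$ may be singular.

\begin{Ass}\label{ass:nondeg}
In the correlated case, $\bar P_0$ is invertible and there is a $\gamma>0$ such that
\begin{align}\label{eq:nondeg}
C_t(x)C_t(x)^\T+\tilde C_t\left(I-\Gamma_t^\T R_t^{-1}\Gamma_t\right)\tilde C_t^\T\geq\gamma I\qquad\text{for all }t,x .
\end{align}
\end{Ass}

The main theorem of Ertel and Stannat \cite[Section 4.4]{ErtelStannat} says that \eqref{eq:mf} has a unique solution on $[0,T]$. They require in addition that the coefficients are continuously differentiable in time. In place of \eqref{eq:nondeg} they bound from below the sum of the smallest eigenvalues of the two summands, which implies \eqref{eq:nondeg}. We prove the theorem under Assumptions \ref{ass:standard} and \ref{ass:nondeg} alone, using only basic It\^o calculus and Gr\"onwall's lemma. The results of \cite{ErtelStannat} on finite ensembles are not treated here.

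The paper is organized as follows, and relates to earlier work in the following way.
\begin{itemize}
\item Section \ref{sec:setting} fixes the notion of solution and writes the coefficients as maps on a space of square integrable random variables, as is customary for McKean--Vlasov equations.

\item Section \ref{sec:cov} shows that the covariance stays in a deterministic compact set. The covariance equation and the trace bound come from \cite{ErtelStannat}, and we derive them again. The lower bound in \cite{ErtelStannat} rests on a differential inequality for the eigenvalues. It uses a smooth spectral decomposition and comparison with a solution of a non-Lipschitz ODE, and it is carried out once for the original and once for a localized equation. We apply the same kind of inequality to the variance in a \emph{fixed} direction, where neither tool is needed. One lemma covers the equation with and without cutoff.

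\item Section \ref{sec:wp} contains the proof of well posedness, Theorem \ref{thm:main}. For linear signals with additive noise the covariance solves a closed Riccati equation and can be computed first \cite{DelMoralTugaut}. For nonlinear signals, \cite{ErtelStannat} freezes the covariance path and solves an auxiliary McKean--Vlasov equation. The resulting map on covariance paths is shown to contract in the $C^1$ norm on a short interval depending on $Y$, and the local solutions are glued together. This is done first in a special case and then extended with two cutoffs.

From that proof we keep two ideas: cutting off the interaction as a function of the covariance, and integrating by parts in the $\dd Y$ integral. The latter goes back to Clark \cite{Clark} in filtering. Our additional step is to replace the derivative of the covariance, which the integration by parts produces, by its explicit expression in terms of $\bar X_t$. We can then iterate on the process itself. No auxiliary equation, $C^1$ estimate, stopping time or gluing is needed. Subsection \ref{sec:robust} notes that the same estimates give continuity in the observation path.
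\end{itemize}

Other results nearby concern different equations. A variant of the EnKBF with bounded observation function is solved in \cite{Coghi}. In \cite{Ertel} the signal is an SPDE and the noise is uncorrelated, so that no inverse covariance occurs. Locally Lipschitz McKean--Vlasov equations without common noise are studied in \cite{HongLiuStannat} and, for consensus-based optimization, in \cite{Baldi}, which also uses a cutoff depending on the law.

\section{The mean field EnKBF and its solutions}\label{sec:setting}

By independence we may work on a product space $\Omega^0\times\bar\Omega$. The first factor is the path space of $Y$ with its natural filtration. There $Y$ is a continuous semimartingale, because a semimartingale remains one in any smaller filtration to which it is adapted \cite[Theorem II.4]{Protter}. The second factor is a filtered probability space carrying the initial value $\bar X_0$ and the Brownian motion $\beta:=(\bar W,\bar V)$. All filtrations are augmented in the usual way.

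\begin{Not}
We write $\EY$ for the conditional expectation given $(Y_t)_{t\leq T}$, that is, for integration over $\bar\Omega$, and $\Cov$ for the corresponding covariance matrix. The norm of $L^2(\bar\Omega)$ is $\|\cdot\|$. For a continuous process $U$ we set
\begin{align*}
\pn{U}{t}:=\Big(\EY\Big[\sup_{s\leq t}|U_s|^2\Big]\Big)^{1/2}.
\end{align*}
This is a function of $Y$. We denote by $\mathcal S$ the space of continuous $\R^{d_x}$-valued processes $U$ that are adapted to the product filtration and satisfy $\pn{U}{T}<\infty$ almost surely.
\end{Not}

For $U\in\mathcal S$, the processes $\EY[U_t]$ and $\Cov[U_t]$ are continuous by dominated convergence, and adapted to the filtration of $Y$ by Fubini's theorem. If $f$ is progressively measurable and $\int_0^T\|f_s\|^2\dd s<\infty$ almost surely, then
\begin{align}\label{eq:doob}
\EY\left[\int_0^tf_s\dd\beta_s\right]=0,\qquad
\pn{\int_0^\cdot f_s\dd\beta_s}{t}^2\leq4\int_0^t\|f_s\|^2\dd s .
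\end{align}
Indeed, $\beta$ remains a Brownian motion when $\sigma(Y)$ is added to the initial $\sigma$-field. So we may apply the martingale property and Doob's inequality to the integral of $\mathbf 1_Af$, for every $n$ and every $A\in\sigma(Y)$ contained in $\{\int_0^T\|f_s\|^2\dd s\leq n\}$. All relations to which we apply \eqref{eq:doob} are continuous in $t$, so they hold for all $t$ outside a single null set.

\begin{Not}
Let $\mathcal O$ be the set of symmetric positive definite $d_x\times d_x$ matrices in the correlated case, and the set of all symmetric ones in the uncorrelated case. Put $\mathrm{Sym}(A):=(A+A^\T)/2$ and
\begin{align*}
\sigma_t(x)&:=\big(C_t(x),\tilde C_t\big),& S_t&:=\tilde C_t\Gamma_t^\T,\\
K_t(P)&:=(PH_t^\T+S_t)R_t^{-1},& Q_t(P)&:=K_t(P)R_tK_t(P)^\T\geq0 .
\end{align*}
For $\xi\in L^2(\bar\Omega;\R^{d_x})$ with mean $m$ and covariance matrix $P$, put
\begin{align*}
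a_t(\xi)&:=-K_t(P)H_tm-\tfrac12K_t(P)\left(H_t+S_t^\T P^{-1}\right)(\xi-m)\qquad\text{if }P\in\mathcal O,\\
F_t(\xi)&:=2\,\mathrm{Sym}\,\EY\left[(B_t(\xi)-B_t(m))(\xi-m)^\T\right]+\EY\left[\sigma_t(\xi)\sigma_t(\xi)^\T\right].
\end{align*}
In the uncorrelated case $S_t^\T P^{-1}$ is read as $0$. Finally $\sigma_\infty:=\sup_{t,x}|\sigma_t(x)|<\infty$.
\end{Not}

\begin{Def}\label{def:solution}
A solution of \eqref{eq:mf} is a process $\bar X\in\mathcal S$ such that almost surely, for all $t\leq T$, the matrix $\bar P_t=\Cov[\bar X_t]$ lies in $\mathcal O$ and
\begin{align}\label{eq:int}
\bar X_t=\bar X_0+\int_0^t\big(B_s(\bar X_s)+a_s(\bar X_s)\big)\dd s+\int_0^t\sigma_s(\bar X_s)\dd\beta_s+\int_0^tK_s(\bar P_s)\dd Y_s .
\end{align}
\end{Def}

\begin{Rmk}
The condition $\|\bar X\|_{[0,T]}<\infty$ holds as soon as the coefficients are integrable in time. To see this, write $a_s(\bar X_s)=\alpha_s+A_s\bar X_s$, where $\alpha$ and $A$ depend only on $Y$. If they are integrable on $[0,T]$, Gr\"onwall's lemma bounds $\sup_t|\bar X_t|$ by a finite function of $Y$ times $1+|\bar X_0|+\sup_t|\int_0^t\sigma_s(\bar X_s)\dd\beta_s|$. The second factor is square integrable because $\sigma$ is bounded.
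\end{Rmk}

\section{A priori bounds for the covariance matrix}\label{sec:cov}

The covariance does not change when a function of $Y$ is added to the process. Its bounds also survive when the interaction $a$ is multiplied by a factor in $[0,1]$. We build both observations into the statement.

\begin{Def}
A cutoff is a smooth function $\chi$ from the symmetric matrices to $[0,1]$ whose support is a compact subset of $\mathcal O$. Any product with $\chi(P)$ is set to zero for $P\notin\mathcal O$.
\end{Def}

\begin{Lemma}\label{lem:cov}
There is a compact set $\mathcal K\subset\mathcal O$, depending only on $T$, $\bar P_0$ and the coefficients, with the following property. Let $U\in\mathcal S$ and $P_t:=\Cov[U_t]$, and suppose that
\begin{align}\label{eq:general}
U_t=\bar X_0+\int_0^t\big(B_s(U_s)+\theta_sa_s(U_s)\big)\dd s+\int_0^t\sigma_s(U_s)\dd\beta_s+N_t ,
\end{align}
where $N$ is a continuous process depending only on $Y$, and either
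\begin{itemize}
\item[(i)] $\theta_t=1$ and $P_t\in\mathcal O$ for all $t$, or
\item[(ii)] $\theta_t=\chi(P_t)$ for some cutoff $\chi$.
\end{itemize}
Then almost surely, for all $t\leq T$, we have $P_t\in\mathcal K$ and
\begin{align}\label{eq:cov}
P_t=\bar P_0+\int_0^t\big(F_s(U_s)-\theta_sQ_s(P_s)\big)\dd s .
\end{align}
\end{Lemma}

\begin{proof}
\textbf{Step 1: the covariance equation.} Since $P$ is continuous, $\sup_s\|\theta_sa_s(U_s)\|$ is almost surely finite in both cases. We apply $\EY$ to \eqref{eq:general} and subtract. The process $N$ cancels, and $Z_t:=U_t-\EY[U_t]$ satisfies
\begin{align*}
\dd Z_t=\big(B_t(U_t)-\EY[B_t(U_t)]\big)\dd t-\frac{\theta_t}{2}K_t(P_t)\left(H_t+S_t^\T P_t^{-1}\right)Z_t\dd t+\sigma_t(U_t)\dd\beta_t .
\end{align*}
Now apply It\^o's formula to $Z_tZ_t^\T$ and take $\EY$. The stochastic integrals vanish by \eqref{eq:doob}, as $\sigma$ is bounded. Since $\EY[Z_t]=0$, the constant $\EY[B_t(U_t)]$ may be replaced by $B_t(\EY[U_t])$. Together with $K_t(P)(H_t+S_t^\T P^{-1})P=Q_t(P)$ this gives \eqref{eq:cov}. From here on we fix a path of $Y$ for which \eqref{eq:cov} holds for all $t$.

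\textbf{Step 2: the upper bound.} We have $\tr F_t(U_t)\leq2L\tr P_t+\sigma_\infty^2$ and $\theta_tQ_t(P_t)\geq0$. Gr\"onwall's lemma yields
\begin{align*}
\tr P_t\leq\Psi:=e^{2LT}\left(\tr\bar P_0+T\sigma_\infty^2\right).
\end{align*}
In the uncorrelated case we take $\mathcal K:=\{P:P\geq0,\ \tr P\leq\Psi\}$ and are done.

\textbf{Step 3: the lower bound.} In the correlated case fix a unit vector $v$ and let $q_t:=v^\T P_tv=\|v^\T Z_t\|^2$. By the Cauchy--Schwarz inequality,
\begin{align*}
v^\T F_t(U_t)v\geq\EY\left[|\sigma_t(U_t)^\T v|^2\right]-2L\sqrt{\Psi q_t},\qquad
|P_tv|=\left|\EY[Z_t\,(v^\T Z_t)]\right|\leq\sqrt{\Psi q_t}\leq\Psi .
\end{align*}
With $c_0:=\sup_t\big(\Psi|H_t^\T R_t^{-1}H_t|+2|H_t^\T R_t^{-1}S_t^\T|\big)$, the second estimate gives
\begin{align*}
\theta_t\,v^\T Q_t(P_t)v\leq v^\T Q_t(P_t)v
&=v^\T S_tR_t^{-1}S_t^\T v+(P_tv)^\T H_t^\T R_t^{-1}\left(H_tP_tv+2S_t^\T v\right)\\
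&\leq v^\T S_tR_t^{-1}S_t^\T v+c_0\sqrt{\Psi q_t}.
\end{align*}
Condition \eqref{eq:nondeg} says that $\sigma_t(x)\sigma_t(x)^\T-S_tR_t^{-1}S_t^\T\geq\gamma I$. Hence the absolutely continuous function $q$ satisfies
\begin{align*}
\dot q_t\geq\gamma-\kappa\sqrt{q_t}\quad\text{for almost every }t,\qquad\kappa:=1+(2L+c_0)\sqrt\Psi .
\end{align*}
Let $\varepsilon:=\min\{\lambda_{\min}(\bar P_0),\gamma^2/\kappa^2\}>0$. Then $q_0\geq\varepsilon$, and $q$ is nondecreasing on every interval on which $q\leq\varepsilon$. So $q_t\geq\varepsilon$ for all $t$. As $\varepsilon$ does not depend on $v$, we may take $\mathcal K:=\{P:P\geq\varepsilon I,\ \tr P\leq\Psi\}$.
\end{proof}

\section{Existence and uniqueness for the mean field EnKBF}\label{sec:wp}

Two things obstruct a Picard iteration for \eqref{eq:int} with the path of $Y$ held fixed. The drift $a$ is singular and grows superlinearly, and the $\dd Y$ integral is not controlled by the supremum norm of its integrand. Lemma \ref{lem:cov} removes both obstacles.

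\subsection{Reformulation as a Volterra equation}

Fix a cutoff $\chi$ that equals $1$ on $\mathcal K$. This is possible because $\mathcal K$ does not depend on the cutoff. For $\xi\in L^2(\bar\Omega;\R^{d_x})$ with covariance matrix $P$, let
\begin{align*}
a^\chi_t(\xi):=\chi(P)\,a_t(\xi),\qquad G_t(\xi):=\chi(P)\big(F_t(\xi)-Q_t(P)\big).
\end{align*}

\begin{Lemma}\label{lem:coef}
There are constants $c$ and $c_r$, $r\geq1$, independent of $t$, such that $\|a_t^\chi(\xi)\|\leq c\|\xi\|$ and $|G_t(\xi)|\leq c$ for all $\xi$, and
\begin{align*}
\|a^\chi_t(\xi)-a^\chi_t(\xi')\|+|G_t(\xi)-G_t(\xi')|\leq c_r\|\xi-\xi'\|\qquad\text{if }\|\xi\|,\|\xi'\|\leq r .
\end{align*}
\end{Lemma}

\begin{proof}
The entries of $\chi(P)K_t(P)$, $\chi(P)K_t(P)S_t^\T P^{-1}$ and $\chi(P)Q_t(P)$ are linear combinations of finitely many smooth, compactly supported functions of $P$, with coefficients bounded in $t$. They are therefore bounded and Lipschitz in $P$, uniformly in $t$. This gives the bound on $a^\chi$. The bound on $G$ follows because $|F_t(\xi)|\leq2L\tr P+\sigma_\infty^2$ and $\tr P$ is bounded on the support of $\chi$.

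As maps of $\xi$ with values in $L^2(\bar\Omega)$, the quantities $m$, $\xi-m$, $B_t(\xi)-B_t(m)$ and $\sigma_t(\xi)$ are bounded and Lipschitz on balls, uniformly in $t$. This property is preserved by sums, by composition with the functions of $P$ above, and by bounded bilinear operations such as $(\xi,\zeta)\mapsto\EY[\xi\zeta^\T]$ and $(A,\xi)\mapsto A\xi$. It therefore passes first to $P$ and $F_t$, and then to $a^\chi_t$ and $G_t$.
\end{proof}

The observations will enter only through the two continuous processes
\begin{align}\label{eq:paths}
\hat Y_t:=\int_0^tH_s^\T R_s^{-1}\dd Y_s,\qquad J_t:=\int_0^tK_s(\bar P_0)\dd Y_s ,
\end{align}
whose integrands are deterministic. For $U\in\mathcal S$ we define the continuous adapted process
\begin{align*}
\Phi(U)_t:=\bar X_0+\int_0^t\big(B_s(U_s)+a_s^\chi(U_s)\big)\dd s+\int_0^t\sigma_s(U_s)\dd\beta_s
+J_t+\int_0^tG_s(U_s)\big(\hat Y_t-\hat Y_s\big)\dd s .
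\end{align*}

\begin{Lemma}\label{lem:equiv}
A process $U\in\mathcal S$ solves \eqref{eq:mf} if and only if $U=\Phi(U)$.
\end{Lemma}

\begin{proof}
Let $P_t:=\Cov[U_t]$. A solution satisfies \eqref{eq:general} in case (i), with $N=\int_0^\cdot K_s(P_s)\dd Y_s$. A fixed point satisfies \eqref{eq:general} in case (ii), with $N$ the sum of the last two terms of $\Phi(U)$. Under either hypothesis Lemma \ref{lem:cov} gives $P_t\in\mathcal K\subset\mathcal O$, and so $\chi(P_t)=1$ for all $t$. Hence $a_t^\chi(U_t)=a_t(U_t)$, and \eqref{eq:cov} becomes
\begin{align*}
P_t-\bar P_0=\int_0^tG_s(U_s)\dd s .
\end{align*}
In particular $P$ has finite variation, and integration by parts gives
\begin{align}\label{eq:parts}
\begin{split}
\int_0^tK_s(P_s)\dd Y_s-J_t=\int_0^t(P_s-\bar P_0)\dd\hat Y_s
&=(P_t-\bar P_0)\hat Y_t-\int_0^tG_s(U_s)\hat Y_s\dd s\\
&=\int_0^tG_s(U_s)\big(\hat Y_t-\hat Y_s\big)\dd s .
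\end{split}
\end{align}
Thus, under either hypothesis, the right-hand side of \eqref{eq:int} evaluated at $U$ equals $\Phi(U)$.
\end{proof}

\subsection{Well posedness by Picard iteration}

\begin{Thm}\label{thm:main}
Under Assumptions \ref{ass:standard} and \ref{ass:nondeg}, equation \eqref{eq:mf} has a solution $\bar X$ on $[0,T]$, and any two solutions are indistinguishable. The solution is adapted to the filtration generated by $\bar X_0,\bar W,\bar V$ and $Y$.
\end{Thm}

\begin{proof}
By Lemma \ref{lem:equiv} we have to show that $\Phi$ has exactly one fixed point in $\mathcal S$.

\textbf{Step 1: two estimates.} Let $\hat y:=\sup_{t\leq T}|\hat Y_t|$. For integers $r\geq1$ define the following finite functions of $Y$:
\begin{align*}
\Lambda&:=\|\bar X_0\|+T\sup_t|B_t(0)|+2\sqrt T\sigma_\infty+\sup_t|J_t|+2cT\hat y,\\
\Lambda_r&:=2T\big(L+c_r(1+2\hat y)\big)^2+8L^2 .
\end{align*}
We estimate the $\dd s$ integrals in $\Phi$ by Minkowski's inequality and Lemma \ref{lem:coef}, and the $\dd\beta$ integral by \eqref{eq:doob}. For $U\in\mathcal S$ this gives
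\begin{align}\label{eq:growth}
\pn{\Phi(U)}{t}\leq\Lambda+(L+c)\int_0^t\pn{U}{s}\dd s ,
\end{align}
so $\Phi$ maps $\mathcal S$ into itself. For $U,U'\in\mathcal S$, on the event where $\pn{U}{T}$ and $\pn{U'}{T}$ are at most $r$, it gives
\begin{align*}
\pn{\Phi(U)-\Phi(U')}{t}\leq\big(L+c_r(1+2\hat y)\big)\int_0^t\|U_s-U'_s\|\dd s+2L\Big(\int_0^t\|U_s-U_s'\|^2\dd s\Big)^{1/2},
\end{align*}
and therefore
\begin{align}\label{eq:lip}
\pn{\Phi(U)-\Phi(U')}{t}^2\leq\Lambda_r\int_0^t\pn{U-U'}{s}^2\dd s .
\end{align}

\textbf{Step 2: existence.} Let $U^0:=0$ and $U^{n+1}:=\Phi(U^n)$. By \eqref{eq:growth} and induction,
\begin{align}\label{eq:bound}
\pn{U^n}{t}\leq\Lambda e^{(L+c)t}\qquad\text{for all }n\text{ and }t.
\end{align}
On the event $\{\Lambda e^{(L+c)T}\leq r\}$ we can thus iterate \eqref{eq:lip} and obtain
\begin{align*}
\pn{U^{n+1}-U^n}{T}^2\leq r^2\,\frac{(\Lambda_rT)^n}{n!}.
\end{align*}
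These events exhaust the probability space as $r\to\infty$, so $\sum_n\|U^{n+1}-U^n\|_{[0,T]}<\infty$ almost surely. By Fubini's theorem, $U^n$ converges almost surely, uniformly in time, to a continuous process $\bar X$. Like each iterate, $\bar X$ is adapted to the filtration generated by $\bar X_0,\beta$ and $Y$. Fatou's lemma shows that $\bar X$ satisfies \eqref{eq:bound} and that $\|U^n-\bar X\|_{[0,T]}\to0$. Applying \eqref{eq:lip} to $U^n$ and $\bar X$ gives $\Phi(\bar X)=\bar X$.

\textbf{Step 3: uniqueness.} Let $U,U'\in\mathcal S$ be fixed points. On the event where $\pn{U}{T}$ and $\pn{U'}{T}$ are at most $r$, \eqref{eq:lip} and Gr\"onwall's lemma give $\pn{U-U'}{T}=0$. Letting $r\to\infty$ completes the proof.
\end{proof}

\begin{Rmk}
The variable $\Lambda$ is square integrable, so \eqref{eq:bound} also yields $\mathbb E[\sup_{t\leq T}|\bar X_t|^2]<\infty$. The product structure is only a convenience. The uniqueness proof applies on any stochastic basis on which $\beta$ remains a Brownian motion after $\sigma(Y)$ is added to the initial $\sigma$-field. There \eqref{eq:doob} still holds, and one computes $\EY$ with a regular conditional law of the pair $(U,U')$ given $Y$.
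\end{Rmk}

\subsection{Extension to deterministic observation paths}\label{sec:robust}

It is remarked in \cite{ErtelStannat} that $Y$ could be replaced by a deterministic rough path, as in \cite{Coghi}. The Volterra form shows that a continuous path is enough. For absolutely continuous $f$ and continuous $y$ with $y_0=0$ we read $\int_0^tf_s\dd y_s$ as $f_ty_t-\int_0^t\dot f_sy_s\dd s$.

\begin{Corollary}
Suppose in addition that $H,\Gamma$ and $\tilde C$ are continuously differentiable. For every continuous path $y$ with $y_0=0$, the map $\Phi^y$ obtained by putting $Y=y$ in \eqref{eq:paths} has a unique fixed point $\bar X^y$ on $\bar\Omega$, and it satisfies \eqref{eq:int} with $Y=y$. For every $\rho>0$ there is a constant $D_\rho$ such that
\begin{align*}
\big\|\bar X^y-\bar X^{y'}\big\|_{[0,T]}\leq D_\rho\sup_{t\leq T}|y_t-y_t'|\qquad\text{if }\sup_t|y_t|,\ \sup_t|y'_t|\leq\rho .
\end{align*}
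\end{Corollary}

\begin{proof}
The paths $\hat Y$ and $J$ are now bounded linear functions of $y$ in the supremum norm. The three steps above apply unchanged, and \eqref{eq:bound} bounds both fixed points by an $r$ depending only on $\rho$. For a fixed absolutely continuous $P$, identity \eqref{eq:parts} holds for smooth $y$, and by continuity for all $y$. So \eqref{eq:int} follows as in Lemma \ref{lem:equiv}.

Since $|G|\leq c$, there is a constant $c'$ with $\|\Phi^y(U)-\Phi^{y'}(U)\|_{[0,T]}\leq c'\sup_t|y_t-y'_t|$ for all $U$. By \eqref{eq:lip}, the function $\delta_t:=\|\bar X^y-\bar X^{y'}\|_{[0,t]}^2$ satisfies
\begin{align*}
\delta_t\leq2c'^2\sup_{s\leq T}|y_s-y_s'|^2+2\Lambda_r\int_0^t\delta_s\dd s .
\end{align*}
Here $\Lambda_r$ is bounded in terms of $\rho$, and Gr\"onwall's lemma gives the claim.
\end{proof}

\end{document}
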